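# A short proof of the a priori estimates for the free boundary Euler–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Trivisa and Zeng proved a priori estimates, without loss of derivatives, for a non-isentropic compressible liquid with a free surface, coupled to a nonlinear Poisson equation. We give a short self-contained proof with the same hypotheses, energy and conclusions. The same argument proves their two companion theorems. It also shows that four derivatives suffice in every case, and that their two sign conditions can be replaced by the single condition that the boundary particles accelerate outwards.

## 1. The theorem

### The problem

Let $\Omega_t\subset\mathbb R^3$ be a bounded domain whose boundary $\Gamma_t$ moves with the fluid. Let $N$ be the outer unit normal, and put $D=\partial_t+v\cdot\nabla$. The symbol $\partial$ denotes spatial derivatives, and repeated indices are summed. The equations are

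$$
\begin{gathered}
D\rho+\rho\operatorname{div}v=0,\qquad \rho Dv+\nabla p=\rho\nabla\phi,\qquad Ds=0,\qquad \Delta\phi=\kappa(\rho-e^{-\phi})\quad\text{in }\Omega_t,\\
p=\bar p,\qquad \phi=0\quad\text{on }\Gamma_t,
\end{gathered}\tag{1}
$$

where $\bar p$ is a constant. For $\kappa=1$ this is the Euler–Poisson system. For $\kappa=0$ we have $\phi=0$, and it is the Euler system.

Fix an integer $m\ge4$. The pressure law $p(\rho,s)$ is of class $C^{m+2}$ on $(0,\infty)\times\mathbb R$, with $p_\rho>0$, and we write $\rho_p=1/p_\rho$. In a *smooth solution*, the $\Omega_t$ form a smooth family of smooth domains and the unknowns are smooth up to the boundary. Since $p$ and $s$ are constant along boundary particle paths, so is $\rho$.

### The energy

Let $\theta$ be the second fundamental form of $\Gamma_t$. Let $\Pi$ project every index of a tensor onto the tangent plane. Let $\iota(t)$ be the largest number such that $(x,\tau)\mapsto x+\tau N(x)$ is injective on $\Gamma_t\times(-\iota,\iota)$.

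Fix $d_0\in[\iota(0)/16,\iota(0)/2]$. Fix a smooth cutoff $0\le\eta\le1$ with $\eta=1$ on $[0,d_0/4]$, $\eta=0$ on $[d_0/2,\infty)$ and $|\eta'|\le8/d_0$. With $d=\operatorname{dist}(\cdot,\Gamma_t)$, put

$$
\nu=-\eta(d)\nabla d,\qquad \zeta=I-\nu\otimes\nu,\qquad
\langle A,B\rangle_\zeta=\zeta_{i_1j_1}\cdots\zeta_{i_rj_r}A_{i_1\dots i_r}B_{j_1\dots j_r}.
$$

On $\Gamma_t$ we have $\nu=N$ and $\langle A,B\rangle_\zeta=\langle\Pi A,\Pi B\rangle$.

The energy depends on a way of writing the momentum equation as $wDv=-\sum_PP_1$, with a weight $w$ and one or two *forces* $P$. A force is a family of tensors $P_r$, $1\le r\le m$. Its Taylor coefficient is $a_P=-N\cdot P_1$. We allow three choices.

| Case | System | $w$ | Forces $P_r$ | Coefficients $a_P$ |
|---|---|---|---|---|
| A | $\kappa=1$ | $\rho$ | $\partial^rp$ and $-\rho\,\partial^r\phi$ | $-\partial_Np$ and $\rho\,\partial_N\phi$ |
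| B | $\kappa=0$ or $1$ | $\rho$ | $\partial^rp-\rho\,\partial^r\phi$ | $\rho\,\partial_N\phi-\partial_Np$ |
| C | $\kappa=1$, $s\equiv0$ | $1$ | $\partial^rh-\partial^r\phi$ | $\partial_N(\phi-h)$ |

In case C, $h(\rho)=\int_1^\rho \tau^{-1}p_\rho(\tau,0)\,d\tau$ is the enthalpy. Define

$$
\begin{aligned}
E={}&\int_{\Omega_t}w|v|^2+\sum_{r=1}^m\sum_P\int_{\Gamma_t}\frac{|\Pi P_r|^2}{a_P}\\
&+\sum_{r=1}^m\int_{\Omega_t}\Big(w\langle\partial^rv_i,\partial^rv_i\rangle_\zeta+|\partial^{r-1}\operatorname{curl}v|^2+|\partial^{r-1}\operatorname{div}v|^2\Big)\\
&+\sum_{r=0}^m\int_{\Omega_t}\Big(|\partial^r(\rho,p,s,\phi)|^2+|D^{r+1}\rho|^2+\rho_p|\nabla D^rp|^2\Big),
\end{aligned}
$$

where $(\operatorname{curl}v)_{ij}=\partial_iv_j-\partial_jv_i$.

**Theorem.** *There is a positive continuous function $\mathscr T$ on $[1,\infty)$, depending only on $m$ and the pressure law, with the following property. Consider a smooth solution of (1) on $[0,T]$, in case A, B or C. Suppose that at $t=0$ every $a_P$ is positive, and that*

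$$
\rho,\quad 1/\rho,\quad |s|,\quad 1/a_P,\quad 1/\iota,\quad \operatorname{Vol}\Omega_0,\quad E
$$

*are at most $\Lambda$, where $\Lambda\ge1$. If $T\le\mathscr T(\Lambda)$, then for $0\le t\le T$,*

$$
E(t)\le2E(0),\qquad \iota(t)\ge\tfrac12\iota(0),\qquad \tfrac12\le\frac{\rho(t)}{\rho(0)}\le2,\qquad a_P(t)\ge\tfrac12a_P(0),\tag{2}
$$

*where the last two bounds hold along particle paths. Moreover,*

$$
\tfrac12\le\frac{\operatorname{Vol}\Omega_t}{\operatorname{Vol}\Omega_0}\le2,\qquad \max|s(t)|=\max|s(0)|,\qquad \max_{\Gamma_t}|\theta|+\frac1{\iota(t)}\le\frac5{\iota(0)}.\tag{3}
$$

**Case A with $m=4$ is the main theorem of Luo, Trivisa and Zeng** [LTZ, Theorem 3.1]. Indeed, $E$ is then exactly their $\mathscr E_{EP}$, and the pressure law is $C^6$, as there. Their hypotheses are that initially

$$
0<\underline\varrho\le\rho\le\overline\varrho,\quad |s|\le\overline s,\quad -\partial_Np\ge\varepsilon_1>0,\quad \partial_N\phi\ge\varepsilon_2>0,\quad \max|\theta|+1/\iota\le K_0.
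$$

Take
$$\Lambda=1+\underline\varrho^{-1}+\overline\varrho+\overline s+\varepsilon_1^{-1}+(\underline\varrho\varepsilon_2)^{-1}+K_0+\operatorname{Vol}\Omega_0+E(0).$$
Then (2) and (3) give all their conclusions. In particular $-\partial_Np\ge\varepsilon_1/2$ and, since $\rho$ is constant along boundary paths, $\partial_N\phi\ge\varepsilon_2/2$. Their bound for $|\theta|+1/\iota$ becomes $5K_0$.

Their Theorem 4.1 is case B with $\kappa=0$ and $m=5$. Their Theorem 5.1 is case C with $m=5$.

### Previous work

Geometric energies of this kind were introduced by Christodoulou and Lindblad [CL] for incompressible liquids. Lindblad and C. Luo [LL] extended them to isentropic compressible liquids. Local existence was proved by Lindblad [L], and by Trakhinin [T] for variable entropy and a graph boundary, both by Nash–Moser iteration. Ginsberg, Lindblad and C. Luo [GLL] treated self-gravitating liquids, and Ginsberg and Lindblad [GL] gave estimates based on tangential derivatives. Recently T. Luo and R. Zhang [LZ] proved Hadamard well-posedness for the isentropic Euler problem with velocity in $H^\sigma$, $\sigma>3$.

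For the theorem considered here, the only proof I know is that of [LTZ]. It imports the elliptic and projection estimates of [CL]. It then bounds the mixed derivatives one at a time by explicit expansion (Lemmas 3.4–3.7 there) and closes a bootstrap with eight auxiliary constants. The companion theorems require further expansions at order five.

### What is new

The proof below rests on four simplifications.

1. Up to order $m+1$, the operators $D$ and $\partial$ commute modulo controlled terms. The mixed derivatives then follow from two short inductions (§3 and §5).
2. The direction of the acceleration $Dv$ extends $N$ with $H^{m-1}$ regularity. This gives a Dirichlet estimate with no boundary term, and the only top-order trace estimate we need (§4). No derivative of $\theta$ appears.
3. The boundary energy is differentiated with the Lie derivative. This removes the need for boundary estimates of the full tensors $\partial^mp$ and $\partial^m\phi$ (§6).
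4. A two-point formula propagates the bounds on $\iota$ and $\theta$ together (§2). The only bootstrap assumption is the conclusion (2).

Beyond calculus, we use only Poincaré's inequality and the Sobolev embedding theorem.

Two stronger statements come out of the same proof. First, $m=4$ suffices where [LTZ] use $m=5$. Second, case B with $\kappa=1$ needs only $\rho^{-1}\partial_Np-\partial_N\phi<0$, that is, $Dv\cdot N>0$. This condition is set aside in [LTZ, §1.2] because, for variable entropy, the acceleration has no scalar potential. Our argument does not need one.

Several ideas are borrowed. The energies in cases A and C, and in case B with $\kappa=0$, are from [LTZ]. The cancellation between the interior and boundary energies and inequality (8) come from [CL], and Lemma 3 is a variant of their projection formula. The use of a wave energy for material derivatives, followed by elliptic estimates, follows [LL]. Formula (5) is Federer's [F], and following such a two-point function along a flow is in the spirit of Andrews [A].

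## 2. Conventions and geometry

In §§2–6 we fix a time at which (2) holds and prove

$$
|E'|\le C,\qquad |D\log\rho|\le C,\qquad |Da_P|\le C,\qquad |Q'|\le C,\tag{4}
$$

where $Q$ is defined in (5). A continuity argument then gives the theorem (§7).

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\Lambda$, $m$ and the pressure law. We write $\|\cdot\|_k$ for the $H^k(\Omega)$ norm. Since all functions are smooth, **membership in a space is meant quantitatively**: $f\in H^k$ means $\|f\|_k\le C$. The same convention applies to $L^2=L^2(\Omega)$, to $L^2(\Gamma)$ and to the word "bounded". We write

$$
f\simeq g\ \text{ if } f-g\in L^2,\qquad f\simeq_\Gamma g\ \text{ if } f-g\in L^2(\Gamma).
$$

The Jacobian of the flow is $\rho(0)/\rho(t)$, and $s$ is transported. So the first two parts of (3) follow from (2). Also, $(\rho,s)$ stays in a compact subset of $(0,\infty)\times\mathbb R$ determined by $\Lambda$.

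### Tangent balls

We claim that

$$
\frac1\iota=\sup_{x\ne y\in\Gamma}|Q(x,y)|,\qquad\text{where}\quad Q(x,y)=\frac{2N(x)\cdot(y-x)}{|y-x|^2}.\tag{5}
$$

The inequality $|Q(x,\cdot)|\le1/R$ says that the two open balls of radius $R$ tangent to $\Gamma$ at $x$ miss $\Gamma$. If this holds for every $x$, then $x$ is the unique nearest boundary point to $x+\tau N(x)$ for $|\tau|<R$. Hence $\iota\ge R$.

Conversely, let $|\tau|<\iota$ and let $y$ be a nearest boundary point to $z=x+\tau N(x)$. Then $z=y+\tau'N(y)$ with $|\tau'|\le|\tau|$, so $y=x$. Thus the open ball $B(z,|\tau|)$ misses $\Gamma$. This proves (5).

The tangent balls bound the principal curvatures by $1/\iota$. So $|\theta|\le\sqrt2/\iota$, and the last part of (3) follows from (2).

They also show that each point of $\Omega$ lies in a ball of radius $\iota$ contained in $\Omega$. Hence $\iota^3\le\operatorname{Vol}\Omega$, and $\Omega$ satisfies the interior cone condition with a cone determined by $\Lambda$. Under that condition, $H^1\subset L^4$ and $H^2\subset L^\infty$ with constants depending only on the cone [AF, Theorem 4.12]. By Hölder's inequality,

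$$
\|fg\|_0\le C\|f\|_\alpha\|g\|_\beta\qquad\text{for integers }\alpha,\beta\ge0\text{ with }\alpha+\beta\ge2.\tag{6}
$$

Within distance $\iota/2$ of $\Gamma$, the nearest-point projection $\pi$ onto $\Gamma$ is smooth, with derivative of norm at most 2. This region contains the support of $\nu$, on which $\nabla d=-N\circ\pi$ and $\partial_td=(v\cdot N)\circ\pi$. Therefore $|\partial\nu|\le C$ and $|D\nu|\le C\|v\|_{W^{1,\infty}}$. In particular we have the trace inequality

$$
\int_\Gamma f^2=\int_\Omega\operatorname{div}(f^2\nu)\le C\|f\|_0\|f\|_1.\tag{7}
$$

### Spatial derivatives

For a vector field $B$, in any orthonormal coordinates,

$$
|\partial^rB|\le C\Big(\sum_{i_1,\dots,i_r\in\{1,2\}}|\partial_{i_1}\cdots\partial_{i_r}B|+|\partial^{r-1}\operatorname{div}B|+|\partial^{r-1}\operatorname{curl}B|\Big).\tag{8}
$$

Indeed, $\partial_3B$ is a linear combination of components of $\partial_1B$, $\partial_2B$, $\operatorname{div}B$ and $\operatorname{curl}B$. So the derivatives $\partial_3$ can be removed one at a time.

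At each point, apply (8) to $v$ with the first two axes orthogonal to $\nu$. Since $E\le2\Lambda$, we obtain

$$
U:=(v,\rho,p,s)\in H^m,\qquad\phi\in H^m.\tag{9}
$$

Thus $U$, $\phi$ and their spatial derivatives of order at most two are bounded. So are $\partial\zeta$, $D\zeta$ and $D\log\rho=-\operatorname{div}v$.

### The rate of change of $Q$

Let $x,y\in\Gamma$ move with the fluid. Put $z=y-x$ and $\delta=v(y)-v(x)-(z\cdot\nabla)v(x)$. Then

$$
|v(y)-v(x)|\le C|z|,\qquad|\delta|\le C|z|^2.\tag{10}
$$

This is immediate if $|z|\ge\iota$. Otherwise $\pi$ maps the segment $[x,y]$ to a path in $\Gamma$ of length at most $2|z|$, and we integrate along that path.

The normal obeys $DN_i=-N_j\partial_iv_j+\mu N_i$, where $\mu=N_iN_j\partial_iv_j$. Hence $(N(x)\cdot z)'=N(x)\cdot\delta+\mu N(x)\cdot z$, and

$$
Q'=\frac{2N(x)\cdot\delta}{|z|^2}+\Big(\mu-\frac{2z\cdot(v(y)-v(x))}{|z|^2}\Big)Q.\tag{11}
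$$

By (5) and (10), $|Q'|\le C$.

## 3. Three rules of calculus

A *word* $W$ is a composition of $|W|$ letters from $\{D,\partial_1,\partial_2,\partial_3\}$. Write $f\in X^k_j$ if $Wf\in L^2$ for every word of length at most $k$ with at most $j$ letters $D$. For such a word, $Wf\in H^{k-|W|}$. Note that $X_0^k=H^k$. We write $X^k$ when the number of letters $D$ is unrestricted.

**Lemma 1.** *In (a) and (b), let $k\ge3$, let $u\in X^k_j$ be vector valued, and let each word have at most $j$ letters $D$.*

**(a) Products.** *Let $W_1,\dots,W_l$ be nonempty words of total length at most $k+1$, with $l\ge2$. Then every product of components $W_1u\cdots W_lu$ is in $L^2$.*

**(b) Chain rule.** *Let $F$ and its derivatives up to order $k+1$ be bounded on the range of $u$. Then $WF(u)\simeq F'(u)Wu$ for $1\le|W|\le k+1$. In particular $F(u)\in X^k_j$.*

**(c) Reordering.** *Let $W$ have exactly $j\ge1$ letters $D$, let $W'$ be a rearrangement of $W$, and let $v,f\in X^m_{j-1}$. If $|W|\le m+1$, then $Wf\simeq W'f$. This also holds for $|W|=m+2$, provided that $Vv,Vf\in L^2$ for all words $V$ of length $m+1$ with exactly $j-1$ letters $D$.*

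*Proof.* (a) Order the words by decreasing length. For $i\ge3$ the integer $|W_i|$ is at most $(k+1)/3$, hence at most $k-2$. So $W_iu\in H^2\subset L^\infty$. The first two factors are handled by (6), since $|W_1|,|W_2|\le k$ and $(k-|W_1|)+(k-|W_2|)\ge k-1\ge2$.

(b) Each letter is a derivation. So $WF(u)-F'(u)Wu$ is a sum of products as in (a), with bounded coefficients.

(c) It suffices to exchange two adjacent letters. We have $\partial_iD-D\partial_i=(\partial_iv_l)\partial_l$. By Leibniz' rule, $Wf-W'f$ is therefore a sum of products $\pm W_1v\,W_2f$ with $|W_1|+|W_2|=|W|$. Each of $W_1,W_2$ contains a spatial letter, and together they contain $j-1$ letters $D$.

If both lengths are at most $m$, then (6) applies, because $2m-|W|\ge m-2\ge2$. Otherwise $|W|=m+2$ and one factor is the bounded function $\partial v$ or $\partial f$. The other factor is in $L^2$ by the extra hypothesis. ∎

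## 4. Functions that are constant on the boundary

By (9) and the chain rule, $Dv=\nabla\phi-\rho^{-1}\nabla p\in H^{m-1}$. On $\Gamma$ both gradients are normal, so

$$
Dv=\Big(w^{-1}\sum_Pa_P\Big)N,\qquad w^{-1}\sum_Pa_P\ge c:=\frac1{4\Lambda^2}.
$$

Fix a smooth map $g:\mathbb R^3\to\mathbb R^3$ with $g(y)=y/|y|$ for $|y|\ge c$. Put

$$
n=g(Dv),\qquad M=I-n\otimes n,\qquad Z_i=M_{ij}\partial_j.
$$

Then $M\in H^{m-1}$. On $\Gamma$ we have $n=N$, so the vector fields $Z_i$ are tangent to $\Gamma$.

**Lemma 2.** *Let $q=0$ or $q=e^{-\phi}$. If $u=0$ on $\Gamma$, then*
$$\|u\|_k\le C\|(\Delta-q)u\|_{k-2}\qquad\text{for }2\le k\le m.$$

*Proof.* Testing with $u$ and using Poincaré's inequality, whose constant depends only on the volume, gives $\|u\|_1\le C\|(\Delta-q)u\|_0$. Since $q\in H^m$, (6) gives $\|qu\|_{k-2}\le C\|u\|_{k-2}$. By induction on $k$, it therefore suffices to treat $q=0$.

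For $k=2$, integration by parts gives the classical identity

$$
\|\Delta u\|_0^2-\|\partial^2u\|_0^2=\int_\Gamma\partial_Nu\,(\Delta u-N_iN_j\partial_i\partial_ju)=\int_\Gamma(\operatorname{tr}\theta)(\partial_Nu)^2.
$$

By (7) the right side is $O(\|u\|_1\|u\|_2)$, and the estimate follows.

Now assume the estimate for some $k$ with $2\le k<m$. By (6),

$$
\|\partial^\alpha M\,\partial^\beta u\|_0\le C\|u\|_k\qquad\text{if }\alpha,\beta\ge1,\quad\alpha+\beta\le k+1,
$$

because $(m-1-\alpha)+(k-\beta)\ge2$ and both summands are nonnegative. So commuting $Z$ with up to $k$ derivatives costs at most $C\|u\|_k$. Since $Zu=0$ on $\Gamma$, the induction hypothesis applies to $Zu$ and gives

$$
\|M\nabla\partial^ku\|_0\le\|Zu\|_k+C\|u\|_k\le C\|\Delta Zu\|_{k-2}+C\|u\|_k\le C\|\Delta u\|_{k-1}+C\|u\|_k.
$$

At each point, apply (8) with $r=1$ to $B=\nabla\partial^{k-1}u$, with the first two axes orthogonal to $n$. This gives
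$$|\partial^{k+1}u|\le C\big(|M\nabla\partial^ku|+|\partial^{k-1}\Delta u|\big),$$
which completes the induction. ∎

Each force $P_r$ is a sum of terms $\lambda\,\partial^rf$. Here $\lambda\in\{1,-1,-\rho\}$, and $f$ is $p$, $\phi$ or, in case C, $h$. Each such $f$ is in $H^m$ and is constant on $\Gamma$.

**Lemma 3.** *For any $f\in H^m$ that is constant on $\Gamma$, we have $\Pi\partial^rf\in L^2(\Gamma)$ for $2\le r\le m$.*

*Proof.* Expand $Z_{i_1}\cdots Z_{i_r}f$ according to whether all, none or only some of the $r-1$ outer derivatives fall on $\partial f$:

$$
Z_{i_1}\cdots Z_{i_r}f=M_{i_1j_1}\cdots M_{i_rj_r}\partial_{j_1}\cdots\partial_{j_r}f+(Z_{i_1}\cdots Z_{i_{r-1}}M_{i_rj})\,\partial_jf+R.
$$

Each term of $R$ is a product of components of $u=(M,\partial f)\in H^{m-1}$ and their derivatives. It carries $r-1$ derivatives in total, and at least two factors are differentiated. Lemma 1(a) with $k=m-1$ gives $R\in H^1$. Hence $R\in L^2(\Gamma)$ by (7).

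On $\Gamma$ the left side vanishes and $\nabla f=N\partial_Nf$. Therefore

$$
\Pi\partial^rf\simeq_\Gamma\Theta_r\,\partial_Nf,\tag{12}
$$

where the tensor $\Theta_r$ does not depend on $f$.

Apply (12) to the terms of one force $P$ and add. This gives $\Pi P_r\simeq_\Gamma-a_P\Theta_r$. Now $a_P$ and $1/a_P$ are bounded, and the energy controls $\Pi P_r$ in $L^2(\Gamma)$. So $\Theta_r\in L^2(\Gamma)$. The lemma follows from (12), since $\partial_Nf$ is bounded. ∎

## 5. Mixed derivatives

Taking the divergence of $Dv=\nabla\phi-\rho^{-1}\nabla p$ and using the continuity equation gives the wave equation

$$
D^2\rho-\Delta p=S:=\rho(\operatorname{div}v)^2+\rho\,\partial_iv_j\,\partial_jv_i-\rho^{-1}\nabla\rho\cdot\nabla p-\kappa\rho(\rho-e^{-\phi}).\tag{13}
$$

We use only that $S$ is a smooth function of $(\rho,\phi,\partial v,\partial\rho,\partial p)$.

**Lemma 4.**

(i) *We have $U\in X^m$ and $\phi\in X^m_{m-1}$. Moreover $W\phi\in L^2$ if $|W|\le m+1$ and $W$ has between $1$ and $m-1$ letters $D$.*

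(ii) *If $|W|\le m+1$ and $W$ contains a letter $D$, then $W\rho,Wp\in L^2$. In particular $D\rho$, $Dp$ and $\operatorname{div}v=-D\rho/\rho$ are in $X^m$.*

(iii) *If $|W|\le m$, then $\rho DWv\simeq-W\nabla p+\rho W\nabla\phi$.*

(iv) *We have $D^{m+2}\rho\simeq\Delta D^mp$.*

*Proof.* **(i)** We use upward induction on the number of letters $D$, starting from (9). Suppose that $U,\phi\in X^m_{j-1}$, where $1\le j\le m$.

By (1) and $Dp=-\rho p_\rho\operatorname{div}v$, the vector $DU$ is a $C^{m+1}$ function of $(U,\partial U,\partial\phi)\in X^{m-1}_{j-1}$. The chain rule gives $DU\in X^{m-1}_{j-1}$. Reordering then gives $U\in X^m_j$.

Next apply $D^j$ to the Poisson equation:

$$
(\Delta-\kappa e^{-\phi})D^j\phi=[\Delta,D^j]\phi+\kappa D^j\rho+\kappa\sum_{i=1}^{j-1}\binom{j-1}{i}D^i(e^{-\phi})\,D^{j-i}\phi.\tag{14}
$$

If $j\le m-1$, the right side is in $H^{m-1-j}$. For the commutator this follows by reordering, since the words involved have length at most $m+1$. For $D^j\rho$ it was just proved. For the sum, apply Lemma 1(a) to $(e^{-\phi},\phi)\in X^m_{j-1}$.

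Since $D^j\phi=0$ on $\Gamma$, Lemma 2 gives $D^j\phi\in H^{m+1-j}$. By reordering, $W\phi\in L^2$ whenever $|W|\le m+1$ and $W$ has exactly $j$ letters $D$. In particular $\phi\in X^m_j$. The induction thus reaches $j=m-1$ for $\phi$ and $j=m$ for $U$.

**(ii)** By reordering, it suffices to prove

$$
D^j\rho,\ D^jp\in H^{m+1-j}\qquad\text{for }1\le j\le m+1.
$$

Apply the chain rule to $D\rho=\rho_pDp$, with $u=(\rho,s,Dp)\in X^{m-1}$. Since $\rho,s\in X^m$, it gives $WD\rho\simeq\rho_pWDp$ for $|W|\le m$. So for each $j$ the claims for $\rho$ and for $p$ are equivalent.

We use downward induction on $j$. The energy controls $D^{m+1}\rho$ and $\nabla D^mp$. Together with (i), this settles $j=m+1$ and $j=m$. For $1\le j\le m-1$, equation (13) gives

$$
\Delta D^jp=D^{j+2}\rho-D^jS+[\Delta,D^j]p.\tag{15}
$$

The three terms on the right are in $H^{m-1-j}$. For the first this is the induction hypothesis. For the second, $S\in X^{m-1}$ by (i) and the chain rule. For the third, use reordering. Since $D^jp=0$ on $\Gamma$, Lemma 2 gives $D^jp\in H^{m+1-j}$.

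**(iii)** Reordering gives $DWv\simeq WDv=W\nabla\phi-W(\rho^{-1}\nabla p)$. The chain rule with $u=(\rho,\nabla p)\in X^{m-1}$ gives $W(\rho^{-1}\nabla p)\simeq\rho^{-1}W\nabla p$, because $W\rho\in L^2$.

**(iv)** Let $V$ be a word of length $m+1$ with $m-1$ or $m$ letters $D$. Reorder it as $DW$. Then $W$ has between $1$ and $m-1$ letters $D$, so (i)–(iii) give

$$
Vv\in L^2.\tag{16}
$$

By (16), (i) and (ii), the extra hypothesis of Lemma 1(c) holds for $j=m$ and $f=p,\phi$. Hence $[\Delta,D^m]p$ and $[\Delta,D^m]\phi$ are in $L^2$.

The right side of (14) with $j=m$ is now in $L^2$, so $D^m\phi\in L^2$ by Lemma 2. Thus $D^m(\rho,\phi,\partial v,\partial\rho,\partial p)\in L^2$, and the chain rule with $k=m-1$ gives $D^mS\in L^2$. Identity (15) with $j=m$ proves (iv). ∎

## 6. The derivative of the energy

Since $\partial v$ is bounded, the transport formula gives

$$
\frac d{dt}\int f=\int Df+O\Big(\int|f|\Big),
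$$

both on $\Omega_t$ and on $\Gamma_t$. The weights $w$, $\rho_p$, $\zeta$ and their material derivatives are bounded.

For each term $\lambda\,\partial^rf$ of a force, Lemma 4 gives $Df\in H^m$. (For $f=h$, use $Dh=Dp/\rho$.) Hence $DP_1$ is bounded. Since $a_P=|P_1|$ on $\Gamma$, we obtain $|Da_P|\le C$.

It remains to bound $E'$. We divide the terms of $E$ into three groups.

### Terms that need no cancellation

If $A$ and $DA$ are in $L^2$, then $\frac d{dt}\int|A|^2=O(1)$, and likewise with the weight $w$ or $\rho_p$. By Lemma 4(i), (ii), reordering and $Ds=0$, this covers

$$
v,\qquad \partial^r(\rho,p,s,\phi),\ \ \partial^{r-1}\operatorname{div}v\quad(r\le m),\qquad D^{r+1}\rho,\ \ \nabla D^rp\quad(r<m).
$$

It also covers $\partial^{r-1}\operatorname{curl}v$ for $r\le m$. To see this, take $W=\partial^{r-1}\partial_i$ in the $j$-th component of Lemma 4(iii). The right side is symmetric in $i$ and $j$, so $D\partial^{r-1}\operatorname{curl}v\in L^2$.

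### The top acoustic term

We have $D^{m+1}\rho=0$ on $\Gamma$. Also $D\nabla D^mp\simeq\nabla D^{m+1}p$, because the difference is pointwise $O(|\nabla D^mp|)$. Lemma 4(iv) and an integration by parts give

$$
\begin{aligned}
\frac12\frac d{dt}\int_\Omega\big(|D^{m+1}\rho|^2+\rho_p|\nabla D^mp|^2\big)
&=\int_\Omega\big(D^{m+1}\rho\,\Delta D^mp+\rho_p\nabla D^{m+1}p\cdot\nabla D^mp\big)+O(1)\\
&=\int_\Omega\big(\rho_p\nabla D^{m+1}p-\nabla D^{m+1}\rho\big)\cdot\nabla D^mp+O(1).
\end{aligned}
$$

Apply the chain rule with $k=m$ and $u=(\rho,s,Dp)\in X^m$. This is allowed because $\rho_p$ is a $C^{m+1}$ function of $(\rho,s)$. Since $\nabla D^m\rho\in L^2$ and $Ds=0$, we get

$$
\nabla D^{m+1}\rho=\nabla D^m(\rho_pDp)\simeq\rho_p\nabla D^{m+1}p.
$$

So the derivative of the acoustic term is $O(1)$.

### The velocity and boundary terms

Fix $1\le r\le m$. We have

$$
wD\partial^rv_i\simeq-\sum_P\partial_iP_r.
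$$

In cases A and B this follows from Lemma 4(iii). In case C it follows from $Dv=-\nabla(h-\phi)$ by reordering.

Pair this relation with $\partial^rv_i$ and integrate by parts. The interior terms are $O(1)$, because $P_r$, $\partial^rv$ and $\partial^r\operatorname{div}v$ are in $L^2$ and $\partial\zeta$ is bounded. Writing $Y_r=N_i\,\Pi\partial^rv_i$, we obtain

$$
\frac12\frac d{dt}\int_\Omega w\langle\partial^rv_i,\partial^rv_i\rangle_\zeta=-\sum_P\int_\Gamma\langle\Pi P_r,Y_r\rangle+O(1).\tag{17}
$$

We claim that for each force,

$$
\frac12\frac d{dt}\int_\Gamma\frac{|\Pi P_r|^2}{a_P}=\int_\Gamma\langle\Pi P_r,Y_r\rangle+O(1).\tag{18}
$$

This is trivial for $r=1$, since $\Pi P_1=0$. For $r\ge2$, introduce the Lie derivative

$$
(\mathcal LA)_{i_1\dots i_r}=DA_{i_1\dots i_r}+\sum_{k=1}^r(\partial_{i_k}v_l)\,A_{i_1\dots l\dots i_r},
$$

where $l$ stands in the $k$-th place. On $\Gamma$, every tensor $A$ satisfies

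$$
D|\Pi A|^2=2\langle\Pi A,\Pi\mathcal LA\rangle+O(|\Pi A|^2).\tag{19}
$$

To prove (19), take tangent vectors $\xi_1,\xi_2$ that are orthonormal at the given instant and are carried by the flow, so that $D\xi_b=(\xi_b\cdot\nabla)v$. They remain tangent, and

$$
D\big[A(\xi_{b_1},\dots,\xi_{b_r})\big]=(\mathcal LA)(\xi_{b_1},\dots,\xi_{b_r}).
$$

The quantity $|\Pi A|^2$ is obtained by contracting two copies of these components with the inverse of the Gram matrix $(\xi_b\cdot\xi_{b'})$. That inverse has bounded derivative at the given instant, and (19) follows.

Now let $\lambda\,\partial^rf$ be a term of $P_r$. Leibniz' rule gives

$$
\partial^rDf=\mathcal L\partial^rf+(\partial^rv_i)\,\partial_if+R,
$$

where $R$ is a sum of products $\partial^\alpha v\,\partial^\beta f$ with $\alpha,\beta\ge2$ and $\alpha+\beta=r+1$. Lemma 1(a) with $u=(\partial v,\partial f)\in H^{m-1}$ gives $R\in H^1$, so $R\in L^2(\Gamma)$.

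The function $Df\in H^m$ vanishes on $\Gamma$, so $\Pi\partial^rDf\in L^2(\Gamma)$ by Lemma 3. Hence

$$
\Pi\mathcal L\partial^rf\simeq_\Gamma-(\partial_Nf)\,Y_r.
$$

Multiply by $\lambda$, which satisfies $D\lambda=0$ on $\Gamma$, and add the terms of the force. The result is

$$
\Pi\mathcal LP_r\simeq_\Gamma a_PY_r.
$$

Together with (19) and the bounds on $a_P$, $1/a_P$ and $Da_P$, this proves (18).

Summing (18) over the forces cancels the boundary integrals in (17). Every term of $E$ has now been treated, so $|E'|\le C$. This completes the proof of (4).

## 7. Proof of the theorem

We first check that $\iota(t)$ is continuous. Extend $v$ to a smooth compactly supported field on $[0,T]\times\mathbb R^3$. Then (10) holds on all of $[0,T]$ with a constant depending on the solution. So (11) gives $|Q'|\le C'(1+|Q|)$, with $C'$ independent of the pair of particles. By Gronwall's inequality the functions $Q$ are uniformly Lipschitz in time, and by (5) so is $1/\iota$. Consequently $E$ is continuous near any time at which (2) holds.

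A constant in (4) that is valid for $\lceil\Lambda\rceil$ is also valid for $\Lambda$. We may therefore take that constant to be a positive continuous function $C(\Lambda)$. Set

$$
\mathscr T(\Lambda)=\frac1{2\Lambda^5C(\Lambda)}.
$$

Let $T\le\mathscr T(\Lambda)$, and let $T_*\le T$ be the largest time such that (2) holds on $[0,T_*]$. By (4) and (5), each of $E$, $1/\iota$, $a_P$ and $\log\rho$ changes by at most $\frac12\Lambda^{-5}$ on this interval, the last two along particle paths.

On the other hand, $\iota(0)^3\le\operatorname{Vol}\Omega_0$, so

$$
E(0)\ge\int_{\Omega_0}\rho^2\ge\Lambda^{-5},\qquad \frac1{\iota(0)}\ge\Lambda^{-1/3},\qquad a_P(0)\ge\Lambda^{-1}.
$$

Since also $\frac12<\log2$, all the inequalities in (2) are strict at $T_*$. By continuity, $T_*=T$. Thus (2) holds on $[0,T]$, and (3) follows from (2) as shown in §2. ∎
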